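\documentclass[journal,12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Pc}{\mathsf{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sinc}{\mathrm{sinc}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}{Example}

\begin{document}

\title{Maximum Coverage of Cellular Networks with Shadowing: The Hexagonal Grid Is Not Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines, up to constant factors, the largest signal-to-interference ratio (SIR) coverage that a stationary layout of identical base stations can deliver under independent shadowing. For path loss exponent $\eta$ and threshold $\theta\geq2$, the supremum over all layouts, and over all shadowing distributions with a mean-to-median ratio of at most $\mu$, is of order $\min\{1,\theta^{-2/\eta}(1+\log\mu/\log\theta)\}$. The hexagonal grid never exceeds $9\,\theta^{-2/\eta}$. The grid, commonly regarded as the best case, is therefore not optimal even within a constant factor. For one fixed shadowing distribution, with all moments of order below one finite, periodic layouts provide nearly every user with an arbitrarily high SIR. We further show that every lattice is strictly suboptimal at high thresholds under heavy on-off blockage.
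\end{abstract}

\section{Introduction}

The hexagonal grid has been the reference layout since the inception of cellular networks \cite{MacDonald}, and it is customarily taken to be the best one. Brown put forth hexagonal and Poisson networks as upper and lower performance bounds in the presence of shadowing \cite{Brown}. The optimality of a regular geometry for coverage is asserted on that basis in \cite[Sec.~V]{ABG}, and, without shadowing, the $3.4$-dB gain of the hexagonal grid over the Poisson network is described in \cite{MISR} as the largest achievable. To our knowledge, these claims rest on simulations of particular layouts. This raises the question addressed here: how much coverage can any layout deliver, and does the hexagonal grid deliver it?

Stochastic geometry has provided partial answers. For Poisson networks, the distribution of the signal-to-interference ratio (SIR) is known and does not depend on the shadowing \cite{BKK13,KBK13}. A fixed homogeneous layout appears Poisson once the shadowing is strong enough \cite{BKK13,BKK15,KRX}, but this says nothing about layouts chosen with the shadowing distribution in mind. With nearest-station association, the SIR tail of a given stationary network decays, under regularity conditions, as $\theta^{-2/\eta}$, where $\theta$ is the threshold and $\eta$ the path loss exponent \cite{GH16,MS17}. Closest to our purpose is \cite{Qcells}, which bounds the SIR meta distribution by a multiple of $\theta^{-2/\eta}$ uniformly over stationary ergodic layouts. That bound rests on the distances to the nearest stations, whereas, with shadowing, the serving station may be arbitrarily far away.

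We answer the question for the model of \cite{KBK13,KRX}, where the shadowing is independent across links with an arbitrary distribution, and with each user connected to the strongest base station (BS). The analysis yields:
\begin{itemize}
\item A coverage bound for the hexagonal grid that holds for every shadowing distribution.
\item A coverage bound for every stationary layout and every shadowing distribution of finite mean.
\item Layouts and distributions that attain the latter bound within a constant factor, and that outperform the hexagonal grid by an unbounded factor.
\item A single distribution, of infinite mean, under which the layout alone can push the SIR of nearly all users beyond any threshold.
\item A simple layout that beats any given lattice under heavy on-off blockage.
\end{itemize}

The scope of these results deserves a caveat. The large gains require shadowing distributions far from lognormal and very large clusters of BSs, so they mark the limits of the model and are not deployment proposals. Also, we do not decide whether the hexagonal grid is exactly optimal in the special cases of no shadowing or lognormal shadowing.

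Section \ref{sec:model} introduces the model and Section \ref{sec:upper} derives the upper bounds. The matching layouts are constructed in Section \ref{sec:lower}, and the consequences for the spectral efficiency are drawn in Section \ref{sec:SE}. Section \ref{sec:block} deals with blockage and Section \ref{sec:fading} with noise and fading. Section \ref{sec:end} closes the paper.

\section{Network Modeling}
\label{sec:model}

\subsection{Large-scale Modeling}

A \emph{layout} is a stationary, almost surely nonempty point process $\Phi=\{x_\ell\}$ on $\mathbb{R}^2$ with finite density $\lambda$. A periodic pattern becomes a layout through a uniform random shift. All BSs transmit with the same power, and several of them may share a site.

The typical user is at the origin, and its large-scale gain from the $\ell$th BS is
\begin{align}
G_\ell=\chi_\ell\,|x_\ell|^{-\eta},
\end{align}
with $\eta>2$. The shadowing coefficients $\chi_\ell\geq0$ are independent and identically distributed (IID) copies of a variable $\chi$, and they are independent of $\Phi$. We let $\delta=2/\eta$ and assume $0<\E[\chi^\delta]<\infty$. Then $\E\sum_\ell\min\{1,G_\ell\}=\lambda\pi\,\E[\chi^\delta]/(1-\delta)$, so the total received power is almost surely finite.

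Throughout, $c$ and $C$ denote positive constants that depend only on $\eta$ and may change from line to line. We write $\E[X;A]$ for $\E[X\one_A]$.

\subsection{SIR and Coverage}

With $G_{\max}=\max_\ell G_\ell$, the local-average SIR and the coverage are
\begin{align}
\rho=\frac{G_{\max}}{\sum_\ell G_\ell-G_{\max}},\qquad\qquad \Pc(\theta)=\Prb[\rho>\theta].
\end{align}
Neither is affected by a scaling of $\chi$ or a dilation of $\Phi$. If $\Phi$ is a Poisson point process (PPP), then, for any shadowing \cite{BKK13,KBK13},
\begin{align}\label{eq:PPP}
\Pc(\theta)=\theta^{-\delta}\,\sinc\,\delta\qquad\quad\theta\geq1,
\end{align}
where $\sinc\,\delta=\sin(\pi\delta)/(\pi\delta)$.

For $\theta\geq1$, at most one gain can exceed $\theta$ times the sum of the others. The Campbell--Mecke formula therefore gives
\begin{align}\label{eq:area}
\Pc(\theta)=\lambda\,\E^\circ\!\int_{\mathbb{R}^2}\one\Big\{\chi\,|u|^{-\eta}>\theta\sum_{k\geq1}\chi_k\,|u-y_k|^{-\eta}\Big\}\,du .
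\end{align}
Here $\E^\circ$ is the Palm expectation, under which one BS is at the origin and the others are at $y_1,y_2,\ldots$ The coefficients $\chi,\chi_1,\chi_2,\ldots$ are IID and independent of these positions. As only the probability at each $u$ matters in (\ref{eq:area}), the BSs may be enumerated in any order determined by $u$ and the positions.

Shared sites are merely a convenience. Suppose that the BSs of a periodic layout are displaced periodically by at most $\epsilon$. As $\epsilon\to0$, each gain converges to its original value, and all gains are eventually below $2^\eta$ times their original values. Hence $\rho$ converges almost surely and, by Fatou's lemma, no coverage is lost in the limit. A subsequent dilation enforces any desired minimum distance between BSs. All the suprema in this paper are thus unchanged if such a minimum distance is imposed.

\subsection{Shadowing Dispersion}

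We gauge the shadowing by the ratio of its mean to its median, both taken over the links that are not fully blocked. Precisely, for $\mu\geq1$, let $\cM(\mu)$ be the set of distributions that, after a scaling, satisfy
\begin{align}\label{eq:class}
\Prb[\chi\geq1\,|\,\chi>0]\geq1/2,\qquad\qquad\E[\chi\,|\,\chi>0]\leq\mu .
\end{align}
Every distribution of finite mean belongs to some $\cM(\mu)$. Our main object is
\begin{align}
\Pc^\star(\theta,\mu)=\sup_{\chi\in\cM(\mu)}\;\sup_{\Phi}\;\Pc(\theta).
\end{align}

\section{Upper Bounds on the Coverage}
\label{sec:upper}

Both bounds in this section rely on the following estimate, where $k/0=\infty$.

\begin{lem}\label{lem:min}
If $Z_1,Z_2,\ldots$ are IID and nonnegative with mean $a\in(0,\infty)$, then $\E[\inf_k k/Z_k]\leq2/a$.
\begin{proof}
For $s>0$,
\begin{align}
\Prb\big[\inf_k k/Z_k>s\big]\leq\prod_{k\geq1}\big(1-\Prb[sZ_1\geq k]\big)\leq e^{-\E\lfloor sZ_1\rfloor}\leq e^{1-sa},
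\end{align}
and the integral of $\min\{1,e^{1-sa}\}$ over $s>0$ equals $2/a$.
\end{proof}
\end{lem}

\subsection{Hexagonal Grid}

\begin{prp}\label{prp:hex}
For the hexagonal grid and any shadowing distribution, $\Pc(\theta)\leq9\,\theta^{-\delta}$ for all $\theta>0$.
\begin{proof}
We may take $\theta\geq1$ and $\lambda=1$. The cells then have a circumradius $R$ with $\pi R^2=2\pi/\sqrt{27}<1.1^2$. The cells of the BSs within distance $r+R$ of a location $u$ cover a disk of radius $r$, so these BSs number at least $\pi r^2$. In particular, more than $k$ BSs lie within $(\sqrt{k}+1.1)/\sqrt{\pi}$ of $u$. Enumerating the BSs in (\ref{eq:area}) by their distance to $u$, we obtain $\pi|u-y_k|^2\leq4.41\,k$. The event in (\ref{eq:area}) thus implies
\begin{align}
\pi|u|^2\leq4.41\,\theta^{-\delta}\,\chi^\delta\,\inf_k\frac{k}{\chi_k^\delta}.
\end{align}
Integrating over $u$ and applying Lemma \ref{lem:min} gives $\Pc(\theta)\leq8.82\,\theta^{-\delta}$.
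\end{proof}
\end{prp}

\subsection{Arbitrary Layouts}

In a general layout, a user need not have any BS nearby. What can be controlled is the distance $d_k$ from a BS to its $k$th nearest other BS. The next lemma is the stationary form of a classical sector argument \cite{Stone,MTTV}.

\begin{lem}\label{lem:knn}
For every layout, $\lambda\pi\,\E^\circ[d_k^2]\leq6k$.
\begin{proof}
The left side is the expected number of BSs $x$ with $|x|<d_k(x)$. Divide the plane into six $60^\circ$ sectors about the origin. Suppose that one sector holds $k+1$ such BSs, and let $x$ be the farthest of them from the origin. The other $k$ are within distance $|x|$ of $x$, so $d_k(x)\leq|x|$, a contradiction.
\end{proof}
\end{lem}

This lemma removes the geometry from the problem. Let $S_k=\chi_1+\cdots+\chi_k$ and define the nondecreasing function
\begin{align}
\psi(y)=\E\Big[\inf\big\{k\,S_k^{-\delta}\,:\,S_k\geq y\big\}\Big]\qquad\quad y>0 .
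\end{align}

\begin{lem}\label{lem:reduce}
For every layout and $\theta\geq1$,
\begin{align}\label{eq:reduce}
\Pc(\theta)\leq24\,\theta^{-\delta}\,\E\big[\chi^\delta\,\psi(2^\eta\chi/\theta)\,;\,\chi>0\big].
\end{align}
\begin{proof}
Enumerate the BSs in (\ref{eq:area}) so that $|y_k|=d_k$, and condition on all the coefficients, with $\chi>0$. Take any $k$ with $S_k\geq2^\eta\chi/\theta$, so that $z=(\chi/(\theta S_k))^{1/\eta}\leq1/2$. The interference at $u$ is at least $S_k(|u|+d_k)^{-\eta}$. The event in (\ref{eq:area}) therefore implies $|u|<z\,(|u|+d_k)$, hence $|u|<2zd_k$.

Since the positions are independent of the coefficients, Lemma \ref{lem:knn} bounds the conditional value of (\ref{eq:area}) by $24kz^2=24\,\theta^{-\delta}\chi^\delta kS_k^{-\delta}$. Taking the infimum over $k$ and then averaging over the coefficients yields (\ref{eq:reduce}).
\end{proof}
\end{lem}

\begin{prp}\label{prp:upper}
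For every layout, every $\chi\in\cM(\mu)$, and $\theta>2^\eta$,
\begin{align}\label{eq:upper}
\Pc(\theta)\leq96\,\theta^{-\delta}\left(1+\frac{2\log(1+2\mu)}{(1-\delta)\log(\theta/2^\eta)}\right).
\end{align}
\begin{proof}
See Appendix \ref{app:upper}.
\end{proof}
\end{prp}

\begin{exmp}
Let $\log\chi$ be Gaussian with variance $\sigma^2$, so that $\mu=e^{\sigma^2/2}$. For $\theta\geq4^\eta$, no layout improves on the PPP coverage in (\ref{eq:PPP}) by more than a factor $C\,(1+\sigma^2/\log\theta)$.
\end{exmp}

\section{Coverage of Nested Layouts}
\label{sec:lower}

Let us now show that the logarithm in (\ref{eq:upper}) is genuine. When many BSs each have a small chance of a strong link, the number of strong links is nearly Poisson, which is the mechanism behind the limits in \cite{BKK15,KRX}. By tuning the number of BSs at a site, we can arrange for one such link to dominate all the others from that site. The site then gives a high SIR to a small surrounding region. Repeating this over many scales, each one relying on a different part of the shadowing distribution, makes these regions fill much of the plane.

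\subsection{Construction}

Fix $\beta\in(2,\eta)$ and $\nu\in(2/\beta,1)$ as functions of $\eta$, and let
\begin{align}
\kappa=\min\{(\eta-\beta)\,\nu,\;\beta\nu-2\}>0 .
\end{align}
Let $M\geq2$ and $L_1<\cdots<L_k$ be powers of two with
\begin{align}\label{eq:sep}
L_{j+1}/L_j\geq M^{2\eta\nu/\kappa},
\end{align}
and set $g_j=L_j^\beta$. The grid $L_j\mathbb{Z}^2$ divides the plane into \emph{level-$j$ squares}. The \emph{clearing} of such a square is the concentric square of side $L_j/M$. Because $\kappa<\eta\nu$, the ratio in (\ref{eq:sep}) is at least $2M$, so a clearing is a union of squares of any lower level.

Given integers $n_1,\ldots,n_k$, the \emph{nested layout} has a site with $n_j$ BSs at the center of every level-$j$ square that is not contained in a clearing of a higher level. This layout is periodic.

\begin{lem}\label{lem:nested}
Let $\theta\geq1$. Suppose that, for each $j$, a collection of $n_j$ IID shadowing coefficients has these two properties:
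\begin{itemize}
\item[(i)] Their sum $X_j$ satisfies $\E[(X_j/g_j)^\nu]\leq K$.
\item[(ii)] With probability at least $q$, the largest of them is at least $g_j$ and at least $2\theta$ times the sum of the others.
\end{itemize}
Then the nested layout satisfies
\begin{align}\label{eq:nested}
\Pc(\theta)\geq\left(1-\frac1M\right)^{\!2}\left(1-e^{-k/M^2}\right)\left(q-C_1K\left(\frac{\theta}{M^\eta}\right)^{\!\nu}\right),
\end{align}
where $C_1$ depends only on $\eta$.
\begin{proof}
See Appendix \ref{app:nested}.
\end{proof}
\end{lem}

The term subtracted in (\ref{eq:nested}) does not grow with the number of levels $k$, which is what allows the coverage to accumulate across scales.

\subsection{Shadowing with a Finite Mean}

\begin{prp}\label{prp:order}
For all $\theta\geq2$ and $\mu\geq1$,
\begin{align}\label{eq:order}
c\,\min\!\left\{1,\theta^{-\delta}\!\left(1+\frac{\log\mu}{\log\theta}\right)\right\}\leq\Pc^\star(\theta,\mu)\leq C\,\min\!\left\{1,\theta^{-\delta}\!\left(1+\frac{\log\mu}{\log\theta}\right)\right\}.
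\end{align}
\begin{proof}
See Appendix \ref{app:order}.
\end{proof}
\end{prp}

Together, Props. \ref{prp:hex} and \ref{prp:order} show that, under one and the same shadowing distribution, a layout can exceed the coverage of the hexagonal grid by a factor $c\,\min\{\theta^\delta,\log\mu/\log\theta\}$. This factor is unbounded for every $\eta>2$.

\subsection{Shadowing with an Infinite Mean}

By Prop. \ref{prp:upper}, a finite mean forces the coverage to vanish as $\theta\to\infty$, uniformly over the layouts. No moment of lower order has this effect.

\begin{prp}\label{prp:free}
Let $\chi_0$ be any shadowing variable of finite mean and let $\epsilon>0$. There is a shadowing variable $\chi$ such that:
\begin{itemize}
\item $\chi=\chi_0$ with probability at least $1-\epsilon$.
\item $\E[\chi^a]<\infty$ for every $a\in(0,1)$.
\item Along a sequence of periodic layouts, $\Pc(\theta)\to1$ for every $\theta$.
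\end{itemize}
\begin{proof}
See Appendix \ref{app:free}.
\end{proof}
\end{prp}

\begin{exmp}
Let $\eta=4$, with the shadowing of Prop. \ref{prp:free}. In the hexagonal grid, at most $9\%$ of the users have $\rho$ above $40$ dB. In a suitable nested layout, over $99\%$ of them do.
\end{exmp}

\begin{exmp}
Consider massive MIMO conjugate beamforming with $N_{\rm a}$ antennas, $N_{\rm u}$ users at the serving BS, a uniform power allocation, and no pilot contamination. The SIR is then $(N_{\rm a}/N_{\rm u})/(1+1/\rho)$ \cite{GLH}. Along the layouts of Prop. \ref{prp:free}, its ratio to the isolated-cell value $N_{\rm a}/N_{\rm u}$ converges to one in probability.
\end{exmp}

\section{Spectral Efficiency}
\label{sec:SE}

The spatially averaged spectral efficiency corresponding to $\rho$ is
\begin{align}\label{eq:SE}
\bar{C}=\E\big[\log_2(1+\rho)\big]=\log_2(e)\int_0^\infty\frac{\Pc(\theta)}{1+\theta}\,d\theta .
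\end{align}

\begin{prp}
For the hexagonal grid, $\bar{C}\leq1+\frac{\eta}{2}\log_2(9e)$ under any shadowing. In contrast, the supremum of $\bar{C}$ over all layouts and all $\chi\in\cM(\mu)$ is $\Theta(\log\log\mu)$ as $\mu\to\infty$.
\begin{proof}
If $\Pc(\theta)\leq A\,\theta^{-\delta}$ for all $\theta\geq1$, with $A\geq1$, then (\ref{eq:SE}) gives $\bar{C}\leq1+\log_2(Ae)/\delta$. We may take $A=9$ for the hexagonal grid and, by (\ref{eq:order}), $A=C\,(1+\log\mu)$ in general. Conversely, let $\theta=(\log\mu)^{1/(2\delta)}$. For large $\mu$, (\ref{eq:order}) gives $\Pc^\star(\theta,\mu)\geq c$, while $\bar{C}\geq\Pc(\theta)\log_2\theta$.
\end{proof}
\end{prp}

\section{Application to On-Off Blockage}
\label{sec:block}

The distributions in Section \ref{sec:lower} span many scales. The optimality of the grid already fails, although by a small margin, with the simplest shadowing: $\chi=1$ with probability $p$, and $\chi=0$ otherwise.

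\begin{prp}\label{prp:block}
Let $\Lambda$ be any planar lattice, and let $\Pc_n(\theta)$ be the coverage with $n$ BSs at each point of $\Lambda$. There is $p_0>0$, depending on $\eta$ and $\Lambda$, such that for all $p\in(0,p_0)$
\begin{align}
\lim_{\theta\to\infty}\frac{\Pc_2(\theta)}{\Pc_1(\theta)}>1 .
\end{align}
\begin{proof}
See Appendix \ref{app:block}.
\end{proof}
\end{prp}

Since the coverage is invariant to dilations, the comparison also holds at equal BS density. The proof shows that the limit exceeds one by an amount of order $p^3$.

\section{Impact of Noise and Fading}
\label{sec:fading}

\subsection{Noise}

Noise can only reduce the coverage, so the upper bounds remain valid. Contracting a layout leaves $\rho$ unchanged and makes the noise negligible. Hence Props. \ref{prp:order} and \ref{prp:free} also hold with noise, provided the density is unconstrained.

\subsection{Rayleigh Fading}

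Let each link undergo independent Rayleigh fading, with the association still based on the large-scale gains. The coverage becomes $\tilde{\Pc}(\theta)=\E\prod_\ell(1+\theta G_\ell/G_{\max})^{-1}$, where the product runs over the interferers. Therefore,
\begin{align}\label{eq:fading}
\E\big[e^{-\theta/\rho}\big]\leq\tilde{\Pc}(\theta)\leq\E\!\left[\frac{\rho}{\rho+\theta}\right]=\int_0^\infty\frac{\theta\,\Pc(x)}{(x+\theta)^2}\,dx .
\end{align}
The left side is at least $\Pc(\theta)/e$, and it tends to one along the layouts of Prop. \ref{prp:free}. On the right side, Prop. \ref{prp:hex} gives $\tilde{\Pc}(\theta)\leq9\,\theta^{-\delta}/\sinc\,\delta$ for the hexagonal grid.

For a general layout and $\theta^{1-\delta}\geq2$, the range $x<\theta^{1-\delta}$ contributes at most $\theta^{-\delta}$ to the integral. On the remaining range, (\ref{eq:order}) applies with $\log x\geq(1-\delta)\log\theta$. Smaller thresholds are absorbed by the constant. Props. \ref{prp:hex}, \ref{prp:order} and \ref{prp:free} thus carry over to Rayleigh fading, with only the constants altered.

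\section{Conclusion}
\label{sec:end}

With general independent shadowing, the hexagonal grid does not bound the coverage of cellular networks, not even up to a constant factor. The correct bound is (\ref{eq:order}). It is governed by the mean-to-median ratio of the shadowing, and it can disappear altogether when the mean is infinite. Any proof that the hexagonal grid is optimal in a particular setting must therefore use properties of the shadowing distribution at hand. The sharp constants in (\ref{eq:order}), and the extension to spatially correlated shadowing, are natural next steps.

\appendices

\section{Proof of Proposition \ref{prp:upper}}
\label{app:upper}

Scale $\chi$ so that (\ref{eq:class}) holds, and let $p_+=\Prb[\chi>0]$ and $t=\theta/2^\eta>1$. We begin with two bounds on $\psi$.

First, $\chi_k\geq y$ implies $S_k\geq\chi_k\geq y$. Lemma \ref{lem:min} with $Z_k=\chi_k^\delta\,\one\{\chi_k\geq y\}$ gives
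\begin{align}\label{eq:psi1}
\psi(y)\leq\frac{2}{\E[\chi^\delta;\chi\geq y]} .
\end{align}
Second, we use a standard truncation from renewal theory. Let $m(y)=\E[\min\{\chi,y\}]$, and let $\tau$ be the first $k$ with $\sum_{i\leq k}\min\{\chi_i,y\}\geq y$. At $k=\tau$ this sum is at most $2y$, so Wald's identity gives $\E[\tau]\,m(y)\leq2y$. Since $S_\tau\geq y$,
\begin{align}\label{eq:psi2}
\psi(y)\leq y^{-\delta}\,\E[\tau]\leq\frac{2\,y^{1-\delta}}{m(y)} .
\end{align}

We now split $\E[\chi^\delta\psi(\chi/t);\chi>0]$ according to the value of $\chi$. By (\ref{eq:psi1}) and (\ref{eq:class}), the range $0<\chi<1$ contributes at most
\begin{align}
\psi(1)\,\Prb[0<\chi<1]\leq\frac{2\,\Prb[0<\chi<1]}{\Prb[\chi\geq1]}\leq2 .
\end{align}
For $b\geq0$, let $T_b$ be the contribution of the range $t^b\leq\chi<t^{b+1}$. There $\psi(\chi/t)\leq\psi(t^b)$, so (\ref{eq:psi1}) gives $T_b\leq2$.

Define $A_b=p_+/2+\E[\chi;\chi<t^b]$. Each of these two terms is at most $m(t^b)$, hence $m(t^b)\geq A_b/2$. For $b\geq1$, (\ref{eq:psi2}) then gives
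\begin{align}
T_b\leq\frac{2\,\E[\chi;\,t^b\leq\chi<t^{b+1}]}{t^{1-\delta}\,m(t^{b-1})}\leq\frac{4z_b}{t^{1-\delta}},\qquad\quad z_b=\frac{A_{b+1}}{A_{b-1}}-1 .
\end{align}
Combining the two bounds on $T_b$, and using that $\log(1+z)$ is increasing and concave,
\begin{align}
T_b\leq4\min\Big\{1,\frac{z_b}{t^{1-\delta}}\Big\}\leq\frac{4\log(1+z_b)}{\log(1+t^{1-\delta})}\leq\frac{4\log(A_{b+1}/A_{b-1})}{(1-\delta)\log t}.
\end{align}
As $p_+/2\leq A_b\leq p_+(1/2+\mu)$, the logarithms telescope to at most $2\log(1+2\mu)$. Altogether,
\begin{align}
\E\big[\chi^\delta\psi(\chi/t);\chi>0\big]\leq4+\frac{8\log(1+2\mu)}{(1-\delta)\log t},
\end{align}
and Lemma \ref{lem:reduce} yields (\ref{eq:upper}).

\section{Proof of Lemma \ref{lem:nested}}
\label{app:nested}

We may assume that the last factor in (\ref{eq:nested}) is positive. Keep the layout fixed and place the user uniformly in a level-$k$ square. The user is of \emph{type $j$} if it lies in a level-$j$ clearing and in no clearing of a higher level.

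The complement of the clearings above level $j$ is a union of level-$j$ squares, and a fraction $M^{-2}$ of each such square is its clearing. The user therefore has a type with probability
\begin{align}\label{eq:type}
1-(1-M^{-2})^k\geq1-e^{-k/M^2}.
\end{align}
Given type $j$, the user is uniform on its clearing. With probability $(1-1/M)^2$, it is then at least $L_j/(2M^2)$ away from the boundary of that clearing. Fix such a position.

The site at the center of the user's clearing is present, and it is within distance $L_j/M$. On the event in (ii), its strongest BS has a gain $G\geq G^\star$, where $G^\star=g_j(M/L_j)^\eta$, while its other BSs contribute at most $G/(2\theta)$.

Let $I$ be the power received from all the other sites, and let $a=\eta\nu>2$. By (i) and the subadditivity of $x^\nu$,
\begin{align}\label{eq:moment}
\E\big[(I/G^\star)^\nu\big]\leq K\sum_{l=1}^kW_l,\qquad\quad W_l=\left(\frac{L_l}{L_j}\right)^{\!\beta\nu}\left(\frac{L_j}{M}\right)^{\!a}\sum_{r}r^{-a},
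\end{align}
where $r$ runs over the distances from the user to the other sites of level $l$. These sites belong to a square grid of spacing $L_l$, so at most $2+8r^2/L_l^2$ of them are within distance $r$. If all of them are at least $d$ away, an integration by parts gives
\begin{align}
\sum_rr^{-a}\leq C\,d^{-a}\big(1+d^2/L_l^2\big).
\end{align}
We distinguish three cases, using (\ref{eq:sep}) in the last two.
\begin{itemize}
\item For $l=j$, we may take $d=L_j/2$, so $W_j\leq CM^{-a}$.
\item For $l>j$, the user is outside all level-$l$ clearings. We may take $d=L_l/(2M)$, so
\begin{align}
W_l\leq C\,(L_j/L_l)^{(\eta-\beta)\nu}\leq CM^{-2a(l-j)} .
\end{align}
\item For $l<j$, the user's clearing contains no level-$l$ site. We may take $d=L_j/(2M^2)$, so
\begin{align}
W_l\leq CM^a\,(L_l/L_j)^{\beta\nu-2}\leq CM^{a-2a(j-l)} .
\end{align}
\end{itemize}
Summing the geometric series, $\sum_lW_l\leq CM^{-a}$. Markov's inequality and (\ref{eq:moment}) now give
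\begin{align}
\Prb\big[I\geq G^\star/(2\theta)\big]\leq C_1K\,(\theta/M^\eta)^\nu .
\end{align}
If the event in (ii) occurs and $I<G^\star/(2\theta)$, then $\rho>\theta$. Combined with (\ref{eq:type}) and the factor $(1-1/M)^2$, this proves (\ref{eq:nested}).

\section{Proof of Proposition \ref{prp:order}}
\label{app:order}

For $\theta\geq4^\eta$, the upper bound follows from (\ref{eq:upper}), because $\log(\theta/2^\eta)\geq\frac12\log\theta$. For $2\leq\theta<4^\eta$, it follows from $\Pc(\theta)\leq1$.

For the lower bound, let $k=\lfloor\log\mu/(8\log\theta)\rfloor$, so that $1+\log\mu/\log\theta\leq9+8k$. If $k=0$, the PPP without shadowing suffices by (\ref{eq:PPP}).

Let $k\geq1$. Set $T=64\,\theta\leq\theta^7$, let $B$ be a large power of two, and define
\begin{align}
L_j=B^j,\qquad g_j=B^{\beta j},\qquad n_j=\lceil g_j/T^j\rceil\qquad\quad j=1,\ldots,k .
\end{align}
Let $\chi=g_j$ with probability $1/n_j$ for each $j$, and $\chi=1$ otherwise. Then $\chi\geq1$ and
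\begin{align}
\E[\chi]\leq1+T+\cdots+T^k\leq2T^k\leq\theta^{8k}\leq\mu,
\end{align}
so $\chi\in\cM(\mu)$.

Consider $n_j$ coefficients as $B\to\infty$, with $k$ and $\theta$ fixed. We have $n_j\sim g_j/T^j\to\infty$, and the following hold.
\begin{itemize}
\item The number of coefficients equal to $g_j$ has mean one, and it equals one with probability tending to $1/e$.
\item The sum $Y_j$ of the coefficients below $g_j$ has a mean of at most $2T^{j-1}n_j=(2/T+o(1))\,g_j$. Hence $\Prb[Y_j>g_j/(2\theta)]\leq1/16+o(1)$.
\item The sum $Z_j$ of the coefficients above $g_j$ satisfies
\begin{align}
\Prb[Z_j>0]\leq\E\big[(Z_j/g_j)^\nu\big]\leq\sum_{i>j}\frac{n_j}{n_i}\left(\frac{g_i}{g_j}\right)^{\!\nu}\to0,
\end{align}
because the $i$th term is asymptotic to $\big(TB^{-\beta(1-\nu)}\big)^{i-j}$.
\end{itemize}
For all large $B$, properties (i) and (ii) of Lemma \ref{lem:nested} thus hold with $K=2$ and $q=1/4$.

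Let $M\geq2$ be the smallest power of two with $2C_1(\theta/M^\eta)^\nu\leq1/8$, so that $M^2\leq C\theta^\delta$. Take $B$ large enough for (\ref{eq:sep}) to hold as well. Then (\ref{eq:nested}) gives
\begin{align}
\Pc(\theta)\geq\frac{1-e^{-k/M^2}}{32}\geq c\,\min\{1,k\,\theta^{-\delta}\}.
\end{align}
Since $1+\log\mu/\log\theta\leq17k$, the lower bound follows.

\section{Proof of Proposition \ref{prp:free}}
\label{app:free}

For $j\geq2$, define
\begin{align}
L_j=2^{j^2},\qquad g_j=L_j^\beta,\qquad n_j=\lceil g_j/j!\rceil,\qquad m_j=(\log j)^{1/3},\qquad w_j=m_j\,e^{m_j^2}.
\end{align}
The sequence $w_j$ is increasing with $w_j=j^{o(1)}$, and $g_j/j!\leq n_j\leq2g_j/j!$. Choose $j_0$ with $\sum_{j\geq j_0}m_j/n_j<\min\{\epsilon,1\}$.

For each $j\geq j_0$, a link is of \emph{class $j$} with probability $m_j/n_j$. In that case $\chi=g_j\exp(m_j^2U)$, with $U$ uniform on $[0,1]$. With the remaining probability, $\chi=\chi_0$. For $a\in(0,1)$,
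\begin{align}
\E[\chi^a]\leq\E[\chi_0^a]+\sum_{j\geq j_0}w_j\,j!\,g_j^{a-1}<\infty,
\end{align}
so the first two claims hold.

For the third claim, fix $\theta\geq1$ and consider $n_j$ coefficients as $j\to\infty$. We treat three groups separately.

The sum $Y_j$ of the coefficients that have no class, or a class below $j$, satisfies
\begin{align}\label{eq:low}
\E[Y_j/g_j]\leq\frac{2}{j!}\Big(\E[\chi_0]+\sum_{j_0\leq i<j}w_i\,i!\Big)\leq\frac{2\,\E[\chi_0]}{j!}+\frac{4w_j}{j}\to0 .
\end{align}

The sum $Z_j$ of the coefficients with a class above $j$ satisfies, for large $j$,
\begin{align}
\Prb[Z_j>0]\leq\E\big[(Z_j/g_j)^\nu\big]&\leq2\sum_{i>j}w_i\,\frac{i!}{j!}\left(\frac{g_j}{g_i}\right)^{\!1-\nu}\nonumber\\
&\leq2\sum_{i>j}\Big(i^2\,2^{-\beta(1-\nu)i}\Big)^{i-j}\to0,\label{eq:high}
\end{align}
where we used $w_i\leq i$, $i!/j!\leq i^{i-j}$, and $i^2-j^2\geq i\,(i-j)$.

The number $N_j$ of coefficients of class $j$ is binomial with mean $m_j\to\infty$, so $1\leq N_j\leq m_j^2$ with probability tending to one. Among $N\geq2$ independent uniform variables, the two largest differ by at most $x$ with probability $1-(1-x)^N\leq Nx$. Take $x=m_j^{-3/2}$. Outside an event of probability at most $m_j^{-1/2}$, the largest class-$j$ coefficient exceeds every other one in that class by a factor of at least $e^{\sqrt{m_j}}$. The others then add up to at most a fraction $m_j^2\,e^{-\sqrt{m_j}}\to0$ of the largest.

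Together with (\ref{eq:low}) and (\ref{eq:high}), this shows that the event in property (ii) of Lemma \ref{lem:nested} has probability tending to one. Moreover, the class-$j$ coefficients have an expected sum of at most $w_jg_j$. By Jensen's inequality, (\ref{eq:low}) and (\ref{eq:high}), $\E[(X_j/g_j)^\nu]\leq2w_j$ for large $j$.

Finally, let $M\to\infty$ through powers of two, set $k=M^3$, and build the nested layout from the $k$ levels $j=k+1,\ldots,2k$. These layouts do not depend on $\theta$. As $L_{j+1}/L_j=2^{2j+1}$, condition (\ref{eq:sep}) holds for large $M$. Lemma \ref{lem:nested} applies with $q\to1$ and $K=2w_{2k}=M^{o(1)}$. Each of the three factors in (\ref{eq:nested}) tends to one, and hence $\Pc(\theta)\to1$.

\end{document}
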